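\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Single-shot quantum probability at arbitrary electron-photon coupling and temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the readout of a quantum dot by a lossy photon mode. Earlier work on this model obtained Born's probability as a mean photon count, in the rotating-wave approximation and at zero temperature, and found that the relation fails at strong coupling. We prove that the record of photons exchanged with the reservoir realizes an exact projective measurement of the dot at any nonzero coupling strength, any detuning and any temperature, with the counter-rotating terms included. Each run yields a definite outcome, and the outcomes follow Born's rule. For a dot with $d$ cyclically coupled levels, the measurement is complete if and only if no cyclic shift of the levels preserves both the energies and the couplings. For two levels, the only exception is the Rabi model with a degenerate dot. The error decays exponentially with the measurement time, and no readout rule does better than exponentially. The measurement rests on the conservation of a discrete charge, which leaves a signature in the photon statistics even when the emitted energy grows without bound.
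\end{abstract}

\maketitle

\section{Introduction}

A measuring device turns a superposition into one of several classical records, and Born's rule gives the frequency of each. A microscopic model of such a device should explain why the records belonging to different values of the observable can be told apart, and how long this takes~\cite{abn}. Wang, Lu, and Jiang proposed a simple model in which each of two quantum dots is coupled to its own lossy resonator~\cite{wlj}. For Jaynes-Cummings coupling and a zero-temperature reservoir they derived
\begin{equation}\label{mean}
\kappa_v\int_0^\infty\langle a_v^\dagger a_v\rangle(t)\,dt=|C_v|^2 ,
\end{equation}
where $C_v$ is the amplitude for dot $v$ to be excited, and they traced this relation to energy conservation. At finite temperature they obtained an approximate version by keeping three eigenstates. With counter-rotating terms the stationary photon number is nonzero and the integral diverges. They concluded that strong coupling generally destroys the complete measurement.

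The emergence of outcomes in individual runs has been studied in stochastic reduction models~\cite{adler} and in repeated nondemolition measurements~\cite{bb}. The closest general result is due to Benoist, Greggio, and Pellegrini~\cite{bgp}, following Ref.~\cite{abp}. It shows that in finite dimension a quantum trajectory selects a sector exponentially fast, where sectors are defined by having different record statistics. Recent work treats jump operators that commute with the Hamiltonian~\cite{kng} and the practical classification of conserved sectors~\cite{zzm}. These results do not settle the model of Ref.~\cite{wlj}. They do not tell us whether the two states of a strongly coupled dot produce different statistics at late times. Moreover, the resonator has infinite dimension and unbounded jump operators. In infinite dimension, asymptotic theorems are known for special models such as the one-atom maser~\cite{bbp}, and finite-dimensional criteria can fail~\cite{gv}.

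Here we show that the complete measurement survives both the counter-rotating terms and a hot reservoir, and that it holds in single runs. We treat a family of $d$-level dots that contains both Hamiltonians of Ref.~\cite{wlj}, and we find the exact condition for completeness. The conserved charge that we use is known: it labels the parity chains of the Rabi model~\cite{casanova,albert}, and each photon jump shifts it by one~\cite{sun,mr}. The new step is to prove that the photon record alone reveals the initial value of this charge. No secular approximation, perturbation theory or truncation of the photon space is used. We take the standard probability law for photon counts as given, so our result concerns what the device measures and is not a derivation of probability from unitary dynamics. We set $\hbar=1$.

\section{Measurement setup}

The dots do not interact, and each has its own resonator and reservoir. We therefore describe one component first and return to the double dot in Sec.~\ref{sec:complete}.

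\subsection{Electron-photon model}

The dot has $d\ge2$ levels $\ket{j}$, with $j$ taken modulo $d$. Writing $\hat n=a^\dagger a$, the Hamiltonian is
\begin{equation}\label{ham}
H=\omega\hat n+\sum_j\epsilon_j\ket{j}\bra{j}+a^\dagger A+aA^\dagger,\qquad
A=\sum_jg_j\ket{j-1}\bra{j}.
\end{equation}
Throughout, $\omega>0$, the $\epsilon_j$ are real, $g_j\ge0$, and at most one $g_j$ vanishes. We put $g=\max_jg_j$.

For $d=2$, the states $\ket0$ and $\ket1$ are the ground and excited states. Then $(g_1,g_0)=(\lambda,0)$ is the Jaynes-Cummings model and $(g_1,g_0)=(\lambda,\lambda)$ is the Rabi model. Other values give the anisotropic Rabi model. For larger $d$, one vanishing coupling gives an open ladder, and equal couplings give $\mathbb Z_d$ Rabi models of the kind studied in Refs.~\cite{albert,zhang}.

The Hamiltonian conserves the charge $Q=\hat n+j \pmod d$. Let $\Pi_s$ project onto the sector $Q=s$, which is spanned by the states $\ket{n,s-n}$ with $n\ge0$. In this basis $H$ is tridiagonal. Its diagonal elements are $\omega n+h_n$, and its element between $n-1$ and $n$ is $f_n\sqrt n$, where
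\begin{equation}\label{chain}
h_n=\epsilon_{s-n},\qquad f_n=g_{s-n+1}.
\end{equation}
When the resonator is empty, $Q$ is just the level of the dot.

We define the \emph{period} $d_0$ as the smallest positive integer such that $(\epsilon_{j+d_0},g_{j+d_0})=(\epsilon_j,g_j)$ for all $j$. It divides $d$. If one coupling vanishes, then $d_0=d$. For $d=2$ we have $d_0=d$ unless both $\epsilon_0=\epsilon_1$ and $g_0=g_1$.

\subsection{Dynamics}

We use the master equation of Ref.~\cite{wlj},
\begin{equation}\label{master}
\frac{d\rho}{dt}=-i[H,\rho]+\sum_{\mu=\pm}\Big(L_\mu\rho L_\mu^\dagger-\tfrac12\{L_\mu^\dagger L_\mu,\rho\}\Big),
\qquad L_-=\sqrt{\kappa(1+\bar n)}\,a,\quad L_+=\sqrt{\kappa\bar n}\,a^\dagger ,
\end{equation}
with damping rate $\kappa>0$ and thermal occupation $\bar n\ge0$. The reservoir registers a click whenever it gains or loses a photon~\cite{wm,hp}. At zero temperature this is ordinary photon counting. Between clicks the state evolves with $U_t=e^{-iKt}$, where
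\begin{equation}\label{K}
K=H-i\gamma\hat n-\tfrac i2\kappa\bar n,\qquad \gamma=\tfrac12\kappa(1+2\bar n).
\end{equation}
We also write $z=\omega-i\gamma$.

A record $x$ on $[0,T]$ lists the times $t_1<\dots<t_k$ and the types $\mu_1,\dots,\mu_k$ of the clicks. Its probability density and the conditional state are
\begin{equation}\label{record}
p^T_\rho(x)=\Tr(W\rho W^\dagger),\qquad \rho_x=\frac{W\rho W^\dagger}{p^T_\rho(x)},\qquad
W=U_{T-t_k}L_{\mu_k}\cdots U_{t_2-t_1}L_{\mu_1}U_{t_1}.
\end{equation}
The symbol $\int dx$ includes the sums over $k$ and the types, and $\mathbb P_\rho$ denotes the law of the infinite record. The map $\rho\mapsto\mathbb P_\rho$ is linear and positive.

If $M$ is the number of emissions minus the number of absorptions, then $W$ maps sector $s$ into sector $s-M$. Hence $W^\dagger W$ commutes with every $\Pi_s$, and
\begin{equation}\label{mix}
\mathbb P_\rho=\sum_s\mathbb P_{\Pi_s\rho\Pi_s}.
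\end{equation}
This is the conservation law. It makes the record law a mixture with Born weights, but it does not say that the components of the mixture can be told apart.

Two technical facts are derived in the Appendix.

\begin{lemma}\label{reg}
(a) The operator $e^{\vartheta\hat n}U_t$ is bounded for $0\le\vartheta<\gamma t$. The density $p^T_\rho(x)$ is continuous in $(t_1,\dots,t_k,T)$ on the region $0<t_1\le\dots\le t_k\le T$.

(b) The density $p_\rho^T$ is normalized, and with $n_*=2\bar n+4g^2/\kappa^2$,
\begin{equation}\label{drift}
\int p^T_\rho(x)\Tr(\hat n\rho_x)\,dx\le e^{-\kappa T/2}\Tr(\hat n\rho)+n_* .
\end{equation}
\end{lemma}

\begin{lemma}\label{silent}
For every state $\rho$ there are $\Gamma\ge0$ and an integer $m\ge0$ such that the probability of no click satisfies
\begin{equation}\label{noclick}
C_1t^{2m}e^{-2\Gamma t}\le\Tr(U_t\rho U_t^\dagger)\le C_2t^{2m}e^{-2\Gamma t}
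\end{equation}
for large $t$, with $C_1,C_2>0$. Moreover, in trace norm,
\begin{equation}\label{average}
\lim_{T\to\infty}\frac1T\int_1^Tt^{-2m}e^{2\Gamma t}\,U_t\rho U_t^\dagger\,dt=\sum_\alpha\ket{c^\alpha}\bra{c^\alpha},
\end{equation}
where the sum is finite and nonempty, and the $\ket{c^\alpha}$ are unnormalized eigenvectors of $K$. If $\rho$ is supported in one sector, they lie in that sector.
\end{lemma}

\section{Quantum probability measurements}

We first state the readout rule and the main result. We then show that different sectors give different records, without and with counter-rotating terms. Finally we estimate the finite-time error and treat a thermally populated resonator.

\subsection{Complete measurement}\label{sec:complete}

In each sector we fix the reference state
\begin{equation}\label{ref}
\sigma_s=(1-q)\sum_{n\ge0}q^n\ket{n,s-n}\bra{n,s-n},\qquad q=\frac{1+\bar n}{2+\bar n}.
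\end{equation}
The outcome $\hat s_T$ at time $T$ is the value of $s$ that maximizes $p^T_{\sigma_s}(x)$, with ties broken in a fixed order. The final outcome is $\hat s=\lim_{k\to\infty}\hat s_{k/\kappa}$, with $k$ an integer. This rule depends on the device but not on the state being measured.

\begin{theorem}
Suppose that $d_0=d$.

(i) For every initial state $\rho$ of the dot and resonator, $\hat s$ exists almost surely and
\begin{equation}\label{born}
\mathbb P_\rho(\hat s=s)=\Tr(\Pi_s\rho).
\end{equation}
In particular, the state $\sum_jC_j\ket{0,j}$ gives the outcome $j$ with probability $|C_j|^2$.

(ii) There are $C,c>0$, depending only on the device, such that
\begin{equation}\label{error}
\mathbb P_\rho(\hat s_T\ne\hat s)\le Ce^{-cT}
\end{equation}
whenever $\rho$ is the product of any dot state with the vacuum or with the thermal state of occupation $\bar n$.

(iii) There are $C',c'>0$ such that any rule that uses the record on $[0,T]$ to decide between $\ket{0,j}$ and $\ket{0,j'}$, $j\ne j'$, errs with probability at least $C'e^{-c'T}$ for one of the two states.

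Suppose instead that $d_0<d$.

(iv) The states $\ket{0,j}$ and $\ket{0,j+d_0}$ give identical record laws, so no rule can measure the level of the dot. The record still measures $Q$ modulo $d_0$ exactly.
\end{theorem}

Part (iv) follows from part (i). By Eq.~\eqref{chain}, the sectors $s$ and $s+d_0$ carry the same tridiagonal matrix, and the jumps act in the same way on the index $n$. Sector $s$ therefore produces the same records as sector $s \bmod d_0$ of the model with $d_0$ levels. Part (i) applies to that model if $d_0\ge2$, and the case $d_0=1$ is trivial.

Now consider the double dot of Ref.~\cite{wlj}, with empty resonators and the electronic state $C_l\ket{1}_l\ket{0}_r+C_r\ket0_l\ket1_r$. The two components may have different parameters, and each is assumed to have $d_0=2$. Since $W^\dagger W$ is block diagonal for each component, the joint record law is
\begin{equation}\label{joint}
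|C_l|^2\,\mathbb P^{l}_{\ket{0,1}}\otimes\mathbb P^{r}_{\ket{0,0}}+|C_r|^2\,\mathbb P^{l}_{\ket{0,0}}\otimes\mathbb P^{r}_{\ket{0,1}} .
\end{equation}
By part (i), almost every run has exactly one detector reporting an excited dot, and
\begin{equation}\label{twodot}
\mathbb P(\hat s_l=1,\ \hat s_r=0)=|C_l|^2,\qquad \mathbb P(\hat s_l=0,\ \hat s_r=1)=|C_r|^2 .
\end{equation}
The same argument gives the joint Born distribution for any entangled state of any finite number of dots.

The central step in the proof of the theorem is the following statement.

\begin{proposition}
Let $d_0=d$, and let $\rho$ and $\rho'$ be states supported in different sectors $s$ and $s'$. Then the laws $p^T_\rho$ and $p^T_{\rho'}$ differ for some $T$.
\end{proposition}

We prove it in the next two subsections. In both, we assume that the laws agree for all $T$ and derive a contradiction.

\subsection{Measurement with rotating-wave coupling}\label{sec:weak}

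Suppose that one coupling vanishes. Relabel the levels so that $g_0=0$ and $j\in\{0,\dots,d-1\}$. Then $K$ conserves the integer $\hat N=\hat n+j$, whose eigenspaces have finite dimension.

Consider records made of $k$ emissions and no absorptions. By Eqs.~\eqref{K} and \eqref{record}, multiplying their densities by $e^{\kappa\bar nT}[(1+2\bar n)/(1+\bar n)]^k$ gives the densities of the zero-temperature model with damping rate $2\gamma$. Thus $\rho$ and $\rho'$ also have equal laws in that model, and we may set $\bar n=0$.

An eigenvector $\psi$ of $K$ with eigenvalue $E$ satisfies $\operatorname{Im}E\,\|\psi\|^2=-\gamma\|a\psi\|^2$. In the block $\hat N=N\ge1$, a real eigenvalue would therefore require $N\le d-1$ and $\psi\propto\ket{0,N}$. This vector is not an eigenvector, because $g_N\ne0$. Hence $U_t\to0$ on every block with $N\ge1$, and a further emission is certain. Each emission lowers $N$ by one, and the block $N=0$ is dark.

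It follows that the total count has the distribution of $\hat N$ in the initial state. It equals $s$ modulo $d$ for $\rho$ and $s'$ modulo $d$ for $\rho'$, which is the required contradiction. For $d=2$ and $\bar n=0$, the mean of this count is Eq.~\eqref{mean}.

\subsection{Measurement with strong electron-photon coupling}\label{sec:strong}

Now let all $g_j>0$. There is no conserved excitation number to count. Instead we examine the photon statistics after a long interval without clicks.

\subsubsection{Reduction to eigenvectors}

By Lemma~\ref{reg}(a), the densities of $\rho$ and $\rho'$ agree pointwise, including at coincident times. Take $k$ emissions with $t_1=\dots=t_k=T=t$. This gives
\begin{equation}
\Tr(a^{\dagger k}a^k\,U_t\rho U_t^\dagger)=\Tr(a^{\dagger k}a^k\,U_t\rho' U_t^\dagger),\qquad k\ge0,\quad t>0 .
\end{equation}
These are the factorial moments of two unnormalized photon number distributions. Both have a finite exponential moment by Lemma~\ref{reg}(a), so the distributions coincide.

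The case $k=0$ and Eq.~\eqref{noclick} show that $\rho$ and $\rho'$ have the same $\Gamma$ and $m$. Let $c_n^\alpha$ be the components, in the basis $\ket{n,s-n}$, of the eigenvectors in Eq.~\eqref{average}, and define
\begin{equation}
w_n=n!\sum_\alpha|c^\alpha_n|^2 .
\end{equation}
Primes will denote the corresponding quantities for $\rho'$. Taking the time average in Eq.~\eqref{average} gives $w_n=w_n'$ for all $n$.

\subsubsection{Photon number tails}

An eigenvector of $K$ in sector $s$, with eigenvalue $E-i\kappa\bar n/2$, obeys
\begin{equation}\label{rec}
(zn+h_n-E)c_n+f_n\sqrt n\,c_{n-1}+f_{n+1}\sqrt{n+1}\,c_{n+1}=0 .
\end{equation}
Since all $f_n>0$, no two consecutive components vanish. We extract the asymptotics as is usual for minimal solutions of three-term recurrences~\cite{gautschi}.

For all large $n$ we have $|zn+h_n-E|\ge2g\sqrt{n+1}$. If $|c_n|\ge|c_{n-1}|$ for such an $n$, then Eq.~\eqref{rec} gives $|c_{n+1}|\ge|c_n|>0$. By induction the components would never decrease, which contradicts square summability. Hence $0<|c_n|<|c_{n-1}|$ for all large $n$.

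The ratio $\xi_n=\sqrt n\,c_n/c_{n-1}$ therefore satisfies $|\xi_n|<\sqrt n$ and
\begin{equation}
\xi_n=-\frac{f_n\,n}{zn+h_n-E+f_{n+1}\xi_{n+1}} .
\end{equation}
One substitution gives $\xi_n=-f_n/z+O(n^{-1/2})$, and a second improves the remainder to $O(n^{-1})$. A third gives
\begin{equation}
\xi_n=-\frac{f_n}{z}\left[1-\frac{h_n-E-f_{n+1}^2/z}{zn}+O(n^{-2})\right].
\end{equation}
Using $\operatorname{Re}(1/z)=\omega/|z|^2$, we obtain
\begin{equation}\label{xi}
|\xi_n|^2=\frac{f_n^2}{|z|^2}\left[1+\frac{2\operatorname{Re}(E/z)+u_n}{n}+O(n^{-2})\right],\qquad
u_n=-\frac{2\omega}{|z|^2}\,h_n+2f_{n+1}^2\operatorname{Re}\frac1{z^2}.
\end{equation}
The eigenvalue contributes a constant to the $1/n$ coefficient, while the sector contributes the periodic sequence $u_n$.

This separation survives the sum over $\alpha$. With the weights $\theta_{\alpha,n}=|c^\alpha_{n-1}|^2/\sum_\beta|c^\beta_{n-1}|^2$, we have
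\begin{equation}\label{ratio}
\frac{w_n}{w_{n-1}}=\sum_\alpha\theta_{\alpha,n}|\xi^\alpha_n|^2
=\frac{f_n^2}{|z|^2}\left[1+\frac{b_n+u_n}{n}+O(n^{-2})\right],\qquad
b_n=2\sum_\alpha\theta_{\alpha,n}\operatorname{Re}\frac{E_\alpha}{z}.
\end{equation}
The sequence $b_n$ is bounded. Furthermore,
\begin{equation}
\theta_{\alpha,n+1}=\theta_{\alpha,n}\,|\xi_n^\alpha|^2\,\frac{w_{n-1}}{w_n}=\theta_{\alpha,n}\,[1+O(n^{-1})],
\end{equation}
so that $b_{n+1}-b_n=O(n^{-1})$.

\subsubsection{Comparison of two sectors}

We insert $w_n=w'_n$ into Eq.~\eqref{ratio}. At leading order, $f_n-f_n'\to0$. This difference is periodic, so $f_n=f'_n$ for all $n$. The next order then gives
\begin{equation}
\frac{2\omega}{|z|^2}\,(h_n-h_n')=b_n-b_n'+O(n^{-1}).
\end{equation}
The increments of the right side tend to zero. Since $\omega\neq0$, the periodic sequence $h_n-h_n'$ must be constant. Its sum over $d$ consecutive values is $\sum_j\epsilon_j-\sum_j\epsilon_j=0$, so $h_n=h_n'$.

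By Eq.~\eqref{chain}, the shift by $s-s'\not\equiv0$ thus preserves all energies and couplings. This contradicts $d_0=d$ and completes the proof of the proposition.

For the Rabi model with splitting $\Delta=\epsilon_1-\epsilon_0$, Eq.~\eqref{ratio} gives the signature of the sector explicitly:
\begin{equation}\label{rabi}
\lim_{n\to\infty}(-1)^n\,n\left(\frac{w_n}{w_{n-1}}-\frac{w_{n+1}}{w_n}\right)=(-1)^s\,\frac{2\lambda^2\omega\Delta}{(\omega^2+\gamma^2)^2}.
\end{equation}
The two parities show opposite even-odd staggering, however large $\lambda$ is. These rare multiphoton events serve only to prove that the laws differ. The readout rule uses the whole record.

\subsection{Finite time measurement}\label{sec:time}

We now turn a difference between the laws into an exponentially small error. As in Refs.~\cite{abp,bgp}, we use the Hellinger overlap
\begin{equation}
B_T(\rho,\rho')=\int\sqrt{p^T_\rho(x)\,p^T_{\rho'}(x)}\,dx\le1 ,
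\end{equation}
which equals one only if the two laws coincide. To control the unbounded photon number we add a weight, as in the proof of Harris' theorem in Ref.~\cite{hm}. All pairs $(\rho,\rho')$ below are supported in two different sectors. A given record shifts both sectors by the same amount, so the conditional states again form such a pair.

Define
\begin{equation}
\nu(\rho,\rho')=\sqrt{\Tr\hat n\rho}+\sqrt{\Tr\hat n\rho'},\qquad \nu_0=8\sqrt{n_*}.
\end{equation}
The pairs with $\nu\le\nu_0$ form a compact set in trace norm, because $\hat n$ has compact resolvent. The overlap $B_T$ is nonincreasing in $T$, by the Cauchy-Schwarz inequality. It is continuous in the pair, since $\int(\sqrt{p_\rho^T}-\sqrt{p_{\tilde\rho}^T})^2dx\le\|\rho-\tilde\rho\|_1$. By the proposition, the increasing open sets $\{B_T<1\}$ cover this compact set. Hence there are $\tau\ge4\ln2/\kappa$ and $0<\delta<1$ such that
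\begin{equation}\label{small}
B_\tau\le1-\delta\qquad\text{whenever }\nu\le\nu_0 .
\end{equation}

For a function $F$ of pairs, let
\begin{equation}
(SF)(\rho,\rho')=\int\sqrt{p^\tau_\rho(x)\,p^\tau_{\rho'}(x)}\;F(\rho_x,\rho'_x)\,dx .
\end{equation}
The product form of $W$ gives $B_{k\tau}=S^k1$. The Cauchy-Schwarz inequality and Eq.~\eqref{drift} give
\begin{equation}
S\nu\le e^{-\kappa\tau/4}\nu+2\sqrt{n_*}\le\nu/2+\nu_0/4 .
\end{equation}
Take $F=1+y$ with $y=2\delta\nu/\nu_0$. If $\nu\le\nu_0$, then Eq.~\eqref{small} gives $SF\le1-\delta/2+y/2\le(1-\delta/2)F$. If $\nu>\nu_0$, then $y>2\delta$ and $SF\le1+3y/4\le(1-\delta/6)F$. In both cases $SF\le(1-\delta/6)F$, and therefore
\begin{equation}\label{overlap}
B_T(\rho,\rho')\le\Big(1-\frac\delta6\Big)^{\lfloor T/\tau\rfloor}\Big[1+\frac{2\delta}{\nu_0}\,\nu(\rho,\rho')\Big].
\end{equation}
We put $c=-\tau^{-1}\ln(1-\delta/6)$. Below, $C$ denotes constants that depend only on the device.

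\emph{Proof of (i).} If $\hat s_T\ne s$, then $p^T_{\sigma_{s'}}\ge p^T_{\sigma_s}$ for some $s'\ne s$. Hence
\begin{equation}\label{referr}
\mathbb P_{\sigma_s}(\hat s_T\ne s)\le\sum_{s'\ne s}B_T(\sigma_s,\sigma_{s'})\le Ce^{-cT}.
\end{equation}
By the Borel-Cantelli lemma, $\hat s$ exists and equals $s$ almost surely under $\mathbb P_{\sigma_s}$. Any state in sector $s$ with bounded photon number is dominated by a multiple of $\sigma_s$, so the same holds for it. Such states are dense in trace norm, so the conclusion extends to every state in sector $s$. Equation~\eqref{mix} then gives Eq.~\eqref{born}.

\emph{Proof of (ii).} For these initial states, $\Pi_s\rho\Pi_s$ is diagonal in the basis $\ket{n,s-n}$. Its entries are at most $[\bar n/(1+\bar n)]^n\le q^n$, so $\Pi_s\rho\Pi_s\le(2+\bar n)\sigma_s$. Equations~\eqref{mix} and \eqref{referr} give Eq.~\eqref{error}.

\emph{Proof of (iii).} The probability of the empty record is nonincreasing in $T$. By Eq.~\eqref{noclick}, it is at least $2C'e^{-c'T}$ for each state $\ket{0,j}$, with suitable $C',c'>0$. On the empty record, any rule is wrong with probability at least $1/2$ for one of the two states. This completes the proof of the theorem.

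Equation~\eqref{overlap} also describes the reduction of the double dot state. Its two branches stay orthogonal along every trajectory. Their conditional weights $\pi_l$ and $\pi_r$ are proportional to the two terms of Eq.~\eqref{joint}, so
\begin{equation}
\mathbb E\sqrt{\pi_l(T)\pi_r(T)}=|C_lC_r|\,B^l_T\,B^r_T\le Ce^{-(c_l+c_r)T}.
\end{equation}
Here $B_T^v$ is the overlap for the states $\ket{0,0}$ and $\ket{0,1}$ of component $v$, and $c_v$ is its rate.

The readout tolerates a small detection loss. For an initially empty resonator, Eq.~\eqref{drift} bounds the mean number of clicks by $\kappa T[(1+2\bar n)n_*+\bar n]$. If each click is missed with probability $\eta$, the error increases by at most $\eta$ times this number. Choosing $T=c^{-1}\ln(1/\eta)$ gives a total error $O(\eta\ln(1/\eta))$.

\subsection{Finite temperature reservoir}

The theorem holds at every temperature. However, if the resonator itself starts in the thermal state, as in Ref.~\cite{wlj}, the measured charge includes its random initial photon number. For $d=2$ this number is odd with probability $\bar n/(1+2\bar n)$. Equation~\eqref{born} then gives the exact relation
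\begin{equation}\label{thermal}
|C_v|^2=(1+2\bar n)\,\mathbb P(\hat s_v=1)-\bar n ,
\end{equation}
which is valid with or without counter-rotating terms.

The thermal uncertainty can also be removed in each run, without cooling. We monitor the reservoir during $[-T_0,0]$ with the electron-photon coupling switched off, which leaves the populations of the dot unchanged. The photon number $n(t)$ is then a stationary birth-death process, with downward rate $\kappa(1+\bar n)n$ and upward rate $\kappa\bar n(n+1)$. If $M(t)$ is the net count emitted since $-T_0$, then $n(t)=n(-T_0)-M(t)\ge0$. Therefore the quantity
\begin{equation}
n_{\rm est}=\max_{-T_0\le t\le0}M(t)-M(0)
\end{equation}
equals $n(0)$ whenever the process has visited $n=0$.

The generator of this process is self-adjoint with respect to the thermal distribution. Its eigenfunctions are the Meixner polynomials, with eigenvalues $-\kappa k$ for $k=0,1,\dots$~\cite{km}, so its gap is $\kappa$. The vacuum has weight $1/(1+\bar n)$. By the Cauchy-Schwarz inequality, a function with $\phi(0)=0$ then obeys $\operatorname{Var}\phi\ge\langle\phi^2\rangle/(1+\bar n)$. The generator killed at $n=0$ is thus bounded above by $-\kappa/(1+\bar n)$, and the probability of avoiding $n=0$ is at most $e^{-\kappa T_0/(1+\bar n)}$.

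At $t=0$ we switch on the coupling, and at time $T$ we report $\hat s_T-n_{\rm est}$ modulo $d$. For $d_0=d$ and a dot prepared in any level, part (ii) shows that the reported level is wrong with probability at most
\begin{equation}
Ce^{-cT}+e^{-\kappa T_0/(1+\bar n)} .
\end{equation}
By linearity and Eq.~\eqref{mix}, a superposition gives the Born distribution to the same accuracy.

\section{Conclusion}

We have determined exactly when a lossy resonator performs a complete measurement of a cyclically coupled dot. The condition is that no shift of the levels preserves both energies and couplings. Under this condition the photon record yields definite outcomes with Born probabilities and an exponentially small error, for every coupling strength and temperature. This strengthens Eq.~\eqref{mean} from a mean value to a statement about single runs. It also shows that the divergence of the integrated flux at strong coupling does not prevent a complete measurement.

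The conservation law that matters is that of the charge $Q$. For Jaynes-Cummings coupling at zero temperature, counting charge amounts to counting energy quanta. In general it does not. For example, a degenerate dot with $g_0\ne g_1$ is read out perfectly although its two initial states have the same mean energy. Conservation alone is also insufficient, as the degenerate Rabi model shows.

The result has three limitations. The rate $c$ comes from a compactness argument and is not explicit. Exact readout assumes that every emission and absorption is registered. Finally, we have kept the local dissipator of Ref.~\cite{wlj}, which also describes engineered Rabi interactions~\cite{gp}. Intrinsic ultrastrong coupling to an equilibrium bath requires other dissipators~\cite{bgb,hps}, and these are not covered here.

\appendix*
\section{Derivation of the two lemmas}

\subsection{Regularity and normalization of the record}

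The coupling is bounded relative to $\hat n$ with relative bound zero. Thus $K$ is closed on the domain of $\hat n$, and both $-iK$ and its adjoint are dissipative. Hence $U_t$ is a strongly continuous contraction semigroup.

Let $\vartheta(t)=\vartheta_0+\beta t$ with $\vartheta_0\ge0$ and $0\le\beta<\gamma$. For a cutoff $J$ and $\psi$ in the domain of $\hat n$, put $\varphi_t=e^{\vartheta(t)\min(\hat n,J)}U_t\psi$. Conjugation by this bounded weight multiplies each matrix element of $a$ and $a^\dagger$ by at most $e^{\vartheta(t)}$. Therefore
\begin{equation}
\frac d{dt}\|\varphi_t\|^2\le-2(\gamma-\beta)\|a\varphi_t\|^2+4ge^{\vartheta(t)}\|a\varphi_t\|\,\|\varphi_t\|
\le\frac{2g^2e^{2\vartheta(t)}}{\gamma-\beta}\,\|\varphi_t\|^2 .
\end{equation}
Gronwall's inequality and the limit $J\to\infty$ give
\begin{equation}\label{weight}
\|e^{(\vartheta_0+\beta t)\hat n}U_t\psi\|\le C(t)\,\|e^{\vartheta_0\hat n}\psi\|,
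\end{equation}
with $C(t)$ locally bounded. Setting $\vartheta_0=0$ proves the first claim of Lemma~\ref{reg}(a). It also shows that $U_t$ is compact for $t>0$.

Setting $\beta=0$ shows that $U_t$ preserves the domain of $e^{\vartheta\hat n}$. By interpolation, its orbits in this domain are continuous in the norm $\|e^{\vartheta'\hat n}\cdot\|$ for every $\vartheta'<\vartheta$. The jump operators map the domain of $e^{\vartheta\hat n}$ boundedly into that of $e^{\vartheta'\hat n}$. Hence, for $t_1>0$, the operator $W$ is locally uniformly bounded and strongly continuous in all the times, including coincident ones. This gives the continuity of $p_\rho^T$.

For part (b) we use a Lyapunov argument of the standard kind~\cite{cf}. Let $\mathcal L^*$ be the Heisenberg generator of Eq.~\eqref{master}. Then $\mathcal L^*1=0$ and, as quadratic forms,
\begin{equation}
\mathcal L^*\hat n=-\kappa\hat n+\kappa\bar n+i(aA^\dagger-a^\dagger A)\le-\tfrac\kappa2(\hat n-n_*).
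\end{equation}
Here we used $2g\|a\psi\|\|\psi\|\le\frac\kappa2\|a\psi\|^2+\frac{2g^2}\kappa\|\psi\|^2$. For $0\le t\le T$, the nonnegative operator
\begin{equation}
Y_t=e^{\kappa t/2}\hat n+n_*(e^{\kappa T/2}-e^{\kappa t/2})
\end{equation}
therefore satisfies $\partial_tY_t+\mathcal L^*Y_t\le0$. Let $\psi$ lie in the domain of some $e^{\vartheta\hat n}$ with $\vartheta>0$, and put $\psi_t=U_{t-t_0}\psi$. Differentiating $\langle\psi_t,Y_t\psi_t\rangle$ and integrating gives
\begin{equation}\label{iter}
\langle\psi_T,Y_T\psi_T\rangle+\sum_\mu\int_{t_0}^T\langle L_\mu\psi_t,Y_tL_\mu\psi_t\rangle\,dt\le\langle\psi,Y_{t_0}\psi\rangle .
\end{equation}
We apply this inequality repeatedly to the vectors in the integral and discard the nonnegative remainder. The result is $\int\langle W\psi,Y_TW\psi\rangle dx\le\langle\psi,Y_0\psi\rangle$, which implies Eq.~\eqref{drift}. Fatou's lemma and linearity extend it to all states.

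With $Y_t$ replaced by $1$, Eq.~\eqref{iter} is an equality. The remainder $r_k$ after $k$ iterations is the probability of at least $k$ clicks before $T$. The sum of these remainders is
\begin{equation}
\sum_{k\ge1}r_k=\int_0^Tdt\int dx\,\big\langle W\psi,\kappa[(1+2\bar n)\hat n+\bar n]W\psi\big\rangle ,
\end{equation}
where the inner integral runs over records on $[0,t]$. This is finite by Eq.~\eqref{drift}, so $r_k\to0$. Hence $\int W^\dagger W\,dx=1$ on a dense set of vectors, and therefore everywhere.

\subsection{Long intervals without clicks}

We use two published results. First, suppose that $U_t=e^{-iKt}$ is compact for $t>0$. Then the spectrum of $K$ in each half plane $\operatorname{Im}E\ge-\beta$ consists of finitely many eigenvalues, with Riesz projections $P_E$ of finite rank. In operator norm,
\begin{equation}
U_t=\sum_{\operatorname{Im}E\ge-\beta}U_tP_E+O(e^{-\beta't})
\end{equation}
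for some $\beta'>\beta$ (Ref.~\cite{en}, Corollary~V.3.2).

Second, we use Keldysh's theorem (Ref.~\cite{keldysh}; Ref.~\cite{gk}, Chap.~V, Secs.~8 and 10). If $D$ is self-adjoint, $D^{-1}$ is Hilbert-Schmidt and $VD^{-1}$ is compact, then the generalized eigenvectors of $D+V$ span a dense subspace. This applies to $K^\dagger/\bar z$ with $D=\hat n+1$.

If $P_E\rho^{1/2}=0$ for every $E$, then the range of $\rho^{1/2}$ is orthogonal to all generalized eigenvectors of $K^\dagger$, which forces $\rho=0$. We can therefore let $\Gamma$ be the smallest value of $-\operatorname{Im}E$ for which $P_E\rho^{1/2}\ne0$. Let $m$ be the largest integer such that
\begin{equation}
R_E=\frac{(-i)^m}{m!}(K-E)^mP_E\,\rho^{1/2}
\end{equation}
is nonzero for some $E$ with $\operatorname{Im}E=-\Gamma$. By maximality, $(K-E)R_E=0$ for each such $E$. In Hilbert-Schmidt norm,
\begin{equation}\label{expand}
U_t\rho^{1/2}=t^me^{-\Gamma t}\Big[\sum_{\operatorname{Im}E=-\Gamma}e^{-it\operatorname{Re}E}R_E+o(1)\Big].
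\end{equation}

Since $P_ER_{E'}=\delta_{EE'}R_E$, the norm of the sum in Eq.~\eqref{expand} is at least $\|R_E\|_2/\|P_E\|$ for each $E$. It is thus bounded above and away from zero, which proves Eq.~\eqref{noclick}. The real parts of the eigenvalues in the sum are distinct, so the cross terms average to zero in time. The limit in Eq.~\eqref{average} is therefore $\sum_ER_ER_E^\dagger$. Each term is a positive operator of finite rank whose range lies in an eigenspace of $K$, and so it has the stated form. The last claim of Lemma~\ref{silent} holds because $K$ commutes with every $\Pi_s$.

\end{document}
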